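# Exact Elastic Moduli and a Sharp Modulus–Frequency Law for One-Dimensional Quantum Droplets

Claude

*Autonomous unpublished manuscript*

## Abstract

The elastic modulus $B$ of a one-dimensional quantum droplet, and its ratio $\eta=B/\Omega^2$ to the squared breathing frequency, were recently estimated with a super-Gaussian ansatz. We remove this approximation. We obtain $B$ in closed form for all particle numbers $N$ and interaction strengths $g>0$, together with the finite-strain elastic law of a droplet that is free to change its shape. Our main result is
$$\frac{9}{125}\,NW<\eta<\frac{1}{\pi^2}\,NW ,$$
where $W$ is the effective length. It holds throughout the soliton-to-droplet crossover, and the constant $1/\pi^2$ is optimal. The fundamental frequency of a classical elastic rod is therefore a rigorous lower bound on $\Omega$. We also give an elementary formula for $\eta$ with an explicit error bound. It shows that the variational relation underestimates $\eta$ by the factor $\pi^2/12$ in the flat-top limit.

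**Keywords:** quantum droplets; elastic modulus; breathing-mode frequency; spectral bounds

## 1. Introduction

The stiffness of an elastic body can be inferred from its vibrations. A uniform rod with free ends, mass $N$, length $W$ and modulus $B$ has the fundamental frequency $\pi\sqrt{B/(NW)}$. It is natural to ask how much of this relation survives in a self-bound quantum fluid, whose surface may be as wide as its interior.

Quantum droplets (QDs) are such fluids, bound by the competition between mean-field and Lee–Huang–Yang (LHY) energies [1,2]. In one dimension their profile is known exactly, and it changes from a soliton to a flat top as $N$ grows [2,3]. Zhang, Zhang, Luo and Zhao [4] recently carried the bulk modulus of three-dimensional QDs [5] over to this setting. Using a super-Gaussian variational approximation (VA), they found $\eta=\kappa NW$, with an ansatz-dependent coefficient $\kappa$ and an interpolation formula for $W$. They tested these expressions numerically, but gave no error bound.

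The breathing frequency has been studied by variational methods [3,6] and by sum rules, which bound it from above [7,8]. Tylutki et al. [9] computed the Bogoliubov–de Gennes (BdG) spectrum numerically and derived its large-$N$ asymptote. For pure-power nonlinearities, which include the limit $g=0$, rigorous eigenvalue bounds were given by Chang et al. [10]. We know of no lower bound on $\Omega$ valid across the crossover, which is what an upper bound on $\eta$ requires.

In this work we compute the modulus exactly and prove a sharp relation between it and the BdG frequency. Section 2 introduces the model. Section 3 derives the moduli, and Section 4 bounds the frequency. Section 5 gives the relation between them, and Section 6 concludes. Technical steps are in the appendices. All our numerical values are evaluations of the displayed formulas, and no simulations are used.

## 2. The model

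We use the dimensionless Gross–Pitaevskii equation (GPE) of Ref. [4],
$$i\partial_t\psi=-\tfrac12\partial_x^2\psi+g|\psi|^2\psi-|\psi|\psi,\qquad g>0. \tag{1}$$
The particle number, energy and effective length are
$$N=\int|\psi|^2dx,\quad E=\int\Big(\tfrac12|\partial_x\psi|^2+\tfrac g2|\psi|^4-\tfrac23|\psi|^3\Big)dx,\quad W=\frac{N^2}{\int|\psi|^4dx}.$$

The modulus is $W\,d^2E/dW^2$ at equilibrium, and it depends on how the droplet is deformed. We write $B$ for its value under uniform dilation, which is the quantity studied in Ref. [4]. We write $B_r$ for the relaxed modulus, obtained by minimizing $E$ at each $W$.

The ground state $\phi\,e^{-i\mu t}$ is [2,3]
$$\phi=\tfrac32k^2V(kx),\qquad V(y)=\frac1{1+s\cosh y},\qquad \mu=-\frac{k^2}2, \tag{2}$$
where $s=\operatorname{sech}a$, $\tau=\tanh a$ and $k=2\tau/(3\sqrt g)$. The parameter $a>0$ is the unique solution of
$$\mathcal N\equiv Ng^{3/2}=\tfrac43(a-\tau). \tag{3}$$
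Thus $a$ increases with both $N$ and $g$. The profile satisfies $0<V<1$ and
$$V'^2=V^2-2V^3+\tau^2V^4,\qquad V''=V-3V^2+2\tau^2V^3. \tag{4}$$

The moments $I_j=\int V^jdy$ are elementary:
$$I_1=\frac{2a}\tau,\quad I_2=\frac{2(a-\tau)}{\tau^3},\quad (j+1)\tau^2I_{j+2}=(2j+1)I_{j+1}-jI_j . \tag{5}$$
The recursion follows from $\int(V^j)''dy=0$. We abbreviate
$$A=\frac{4I_2-I_3}{3I_2},\qquad u=\frac{I_4}{I_2},\qquad w=\frac{I_2^2}{I_4},$$
so that $N=\frac94k^3I_2$ and $W=w/k$.

Appendix A shows that $I_2$, $I_{j+1}/I_j$ and $w$ increase with $a$, while $A$ decreases. For large $a$, Eq. (5) gives, up to exponentially small terms,
$$I_2\simeq\tfrac32\mathcal N,\qquad I_2-I_3\simeq1,\qquad I_2-I_4\simeq\tfrac53 . \tag{6}$$

## 3. The exact moduli of the ground states

### 3.1. Uniform dilation

The state $b^{-1/2}\phi(x/b)$ has effective length $bW$ and energy
$$E(b)=\frac94k^5\Big[\frac1{2b^2}\int V'^2dy+\frac{\tau^2I_4}{2b}-\frac{I_3}{\sqrt b}\Big].$$
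Equations (4) and (5) give $\tau^2I_4=(5I_3-2I_2)/3$ and $\int V'^2dy=(I_2-I_3)/3$. Hence $E'(1)=0$ and $E''(1)=k^2NA/4$, so
$$\boxed{B=\frac{k^2NA}{4W}=\frac4{81g^3}\,\tau^6Au=\frac{N^2A}{9I_2w}.} \tag{7}$$

Since $Au=(4-I_3/I_2)(I_3/I_2)(I_4/I_3)/3$ increases with $a$, the second form shows that $B$ increases strictly with $N$, towards $4/(81g^3)$. The third form shows that it decreases strictly with $g$. This proves the trends observed in Ref. [4].

### 3.2. Finite strain

Let $E_0(N,\gamma)$ and $W_\gamma$ be the energy and length of the state (2) with the same $N$ but with coupling $\gamma>0$. The formulas above give $E_0=-\frac16k^2N(1+2I_3/I_2)$, evaluated at coupling $\gamma$. Appendix B verifies that this is the global minimum.

For every $\psi$ of norm $N$,
$$E_g[\psi]=E_\gamma[\psi]+(g-\gamma)\frac{N^2}{2W[\psi]}.$$
The least energy at prescribed length $W_\gamma$ is therefore
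$$\mathcal E(W_\gamma)=E_0(N,\gamma)+(g-\gamma)\frac{N^2}{2W_\gamma}.$$
At fixed $N$, $W_\gamma$ increases with $\gamma$ and covers all lengths above $\frac{35}9(3/2N)^{1/3}$. Using $\partial_\gamma E_0=N^2/(2W_\gamma)$, we obtain the tension
$$\Sigma=\frac{d\mathcal E}{dW}=(\gamma-g)\frac{N^2}{2W_\gamma^2}. \tag{8}$$
This is the exact stress–strain curve in parametric form. Its slope at $\gamma=g$ gives $B_r=N^2/(2W\partial_gW)$.

To evaluate the derivative, note that $\partial_aV=\tau(V-V^2)$, so $\partial_aI_j=j\tau(I_j-I_{j+1})$. At fixed $N$ we have $W\propto I_2^{7/3}/I_4$ and $\partial_a\ln g=4/(3\tau I_2)$. It follows that
$$B_r=\frac4{81g^3}\,\frac{4\tau^6u^3}{7u(I_2-I_3)-6(I_4-I_5)}\le B. \tag{9}$$
The inequality holds because $\mathcal E(bW)\le E(b)$, with equality at $b=1$.

For $N=5$ and $g=1$, we find $B=0.0401$, in agreement with the value $0.04$ of Ref. [4], and $B_r=0.0379$.

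Finally, $N/W_\gamma=4\tau^4u/(9\gamma^2)<4/(9\gamma^2)$. For $\gamma>g$, Eq. (8) then gives
$$\Sigma<\frac8{81}\,\frac{\gamma-g}{\gamma^4}\le\frac1{96g^3}.$$
This limiting tensile strength is approached at $\gamma=4g/3$ as $N\to\infty$.

## 4. Bounds on the breathing frequency

Put $\lambda=\Omega/|\mu|$, and introduce on $L^2(\mathbb R,dy)$ the positive operators
$$H=1-\partial_y^2,\qquad M=H-V .$$
Appendix C shows that the lowest nonzero BdG frequency belongs to an even bound mode, the breathing mode, and that
$$\lambda^2=\min_f\frac{\langle f,Mf\rangle}{\langle f,H^{-1}f\rangle}=\min_z\frac{\langle z,Hz\rangle}{\langle z,M^{-1}z\rangle}<1. \tag{10}$$
It also shows that $M=SS^*$, where $S=V\partial_yV^{-1}$.

Since $V$ increases pointwise with $a$, $\lambda$ decreases with $a$. Consequently $\Omega=k^2\lambda/2$ decreases with $g$ at fixed $N$, because $k^3=4N/(9I_2)$.

### 4.1. The sum-rule bound

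Take $z=V$ in Eq. (10). Then $\langle V,HV\rangle=AI_2$.

To find the denominator, let $f=M^{-1}V$. Since $S(yV)=V$, the function $S^*f-yV$ lies in $\ker S=\operatorname{span}\{V\}$. It is also orthogonal to $V$, so it vanishes. Hence $\langle V,M^{-1}V\rangle=\|yV\|^2$, and
$$\lambda^2\le\frac A{\langle y^2\rangle},\qquad \langle y^2\rangle=\frac{\|yV\|^2}{I_2}=\frac{\pi^2}3+\frac{a^2(a-3\tau)}{3(a-\tau)}. \tag{11}$$
The closed form follows by differentiating $\int y^2(\cosh a+\cosh y)^{-1}dy=2a(a^2+\pi^2)/(3\sinh a)$ in $a$. Equation (11) is the standard $m_3/m_1$ sum rule [11], evaluated on the exact profile.

### 4.2. A two-sided bound

We show that, for every $a$,
$$\frac{I_2^2}{\pi^2}-1\le\frac1{\lambda^2}\le\frac{I_2^2}{\pi^2}+\frac{16}7 . \tag{12}$$

Set $p=\pi/I_2$ and use the mass coordinate $m=\int_0^yV^2dy'\in(-I_2/2,I_2/2)$. The function $\Phi=Vf$ vanishes at both endpoints, and
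$$\langle f,Mf\rangle=\|S^*f\|^2=\int\Phi_m^2\,dm,\qquad \int V^4f^2dy=\int\Phi^2dm .$$
Wirtinger's inequality gives $M\ge p^2V^4$, with equality for $f=\cos(pm)/V$.

We also use $M\ge(Mh)/h$, which holds for any positive smooth $h$ by the substitution $f=h\xi$. For $h=V^{3/4}$, Eq. (4) gives
$$M\ge\tfrac7{16}(1+2V-3\tau^2V^2)\ge\tfrac7{16}(1-V)(1+3V)\ge\tfrac7{16}(1-V^4).$$
Adding the two bounds yields $(p^{-2}+16/7)M\ge1$. Since $H^{-1}\le1$, this proves the right inequality in (12).

For the left inequality, take $f=\cos(pm)/V$, so that $\langle f,Mf\rangle\le p^2\|f\|^2$. Because $H\le M+1$, the Cauchy–Schwarz inequality gives
$$\langle f,H^{-1}f\rangle\ge\frac{\|f\|^4}{\langle f,Hf\rangle}\ge\frac{\|f\|^2}{1+p^2}.$$
Thus $\lambda^2\le p^2(1+p^2)$, which implies $\lambda^{-2}\ge p^{-2}-1$.

### 4.3. A lower bound for small and intermediate droplets

Keller's inequality [12,13] states that, for $U\ge0$ and $r>1$, the lowest eigenvalue $-q^2$ of $-\partial_y^2-U$ obeys
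$$q^{2r-1}\le C_r\int U^rdy,\qquad C_r=\frac{(r-1)^{r-1}\,\Gamma(r+\frac12)}{\sqrt\pi\,r^r\,\Gamma(r)} .$$
In particular, $C_2=3/16$, $C_3=5/36$ and $C_4=945/8192$. Applied to multiples of $V$, it gives, for every $q>0$,
$$V^{1/2}(q^2-\partial_y^2)^{-1}V^{1/2}\le(C_rI_r)^{1/r}q^{1/r-2}. \tag{13}$$

For $0<\nu<1$, the positive operator $R=H-\nu^2H^{-1}$ has the inverse
$$R^{-1}=\tfrac12\big[(H-\nu)^{-1}+(H+\nu)^{-1}\big].$$
Apply (13) to each term, with exponents $r$ and $r'$. This gives $V^{1/2}R^{-1}V^{1/2}\le K_{r,r'}(\nu)/2$, where
$$K_{r,r'}(\nu)=(C_rI_r)^{1/r}(1-\nu)^{\frac1{2r}-1}+(C_{r'}I_{r'})^{1/r'}(1+\nu)^{\frac1{2r'}-1}.$$
If $K_{r,r'}(\nu)\le2$, then $V\le R$, as in the Birman–Schwinger principle. Equivalently, $M\ge\nu^2H^{-1}$. Therefore
$$K_{r,r'}(\nu)\le2\quad\Longrightarrow\quad\lambda\ge\nu . \tag{14}$$

For $a\to0$, the choice $(r,r')=(2,3)$ gives $\lambda\ge0.886$, against the numerical value $0.8904$ of Ref. [9]. For $N=5$ and $g=1$, Eq. (11) and the choice $r=r'=7$ give $0.375\le\lambda\le0.392$.

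## 5. The relation between the modulus $B$ and the frequency $\Omega$

By Eq. (7),
$$\eta=\frac{\tau^2Au}{g\lambda^2},\qquad \kappa\equiv\frac{\eta}{NW}=\frac A{w^2\lambda^2}. \tag{15}$$
The first expression shows that $\eta$ increases strictly with $N$.

**Main result.** *For all $N>0$ and $g>0$,*
$$\boxed{\frac9{125}<\frac{\langle x^2\rangle}{W^2}\le\frac{B}{NW\Omega^2}<\frac1{\pi^2}.} \tag{16}$$
*Here $\langle x^2\rangle$ is the mean square radius of the ground state. The constant $1/\pi^2$ cannot be lowered.*

The middle inequality is Eq. (11). The first follows from the Hodges–Lehmann inequality [14]: every probability density $\rho$ satisfies $(\int x^2\rho)(\int\rho^2)^2\ge9/125$, with equality only for a truncated parabola.

The last inequality is equivalent to
$$\lambda>\lambda_R\equiv\frac{\pi\sqrt A}{w}, \tag{17}$$
where $\lambda_R$ is the rod frequency in units of $|\mu|$. It is proved for all $a$ in Appendix D. Equations (6) and (12) give $\kappa\to1/\pi^2$ as $\mathcal N\to\infty$, which proves optimality.

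This limit agrees with the asymptote $\Omega\simeq4\pi/(27N)$ found in Ref. [9] for $g=1$. The new content is that the limit is a strict bound at every $N$ and $g$. The bound is also nearly attained by small droplets: the value $\lambda=0.8904$ corresponds to $\kappa=0.1001$, whereas $1/\pi^2=0.1013$.

Inserting (12) into (15) gives an explicit formula with a bounded remainder:
$$\boxed{\eta=\frac{\tau^2Au}{g}\Big(\frac{I_2^2}{\pi^2}+\theta\Big),\qquad-1\le\theta\le\frac{16}7 .} \tag{18}$$
For large droplets this becomes
$$\eta=\frac{9N^2g^2}{4\pi^2}\Big[1-\frac8{9Ng^{3/2}}+O\Big(\frac1{N^2g^3}\Big)\Big]. \tag{19}$$

These results correct the relation of Ref. [4] in two respects.

First, its coefficient $\kappa$ equals $\langle x^2\rangle/W^2$ evaluated on the ansatz. It thus approximates the lower bound in (16), and it tends to $1/12$ for a flat top. The true limit is $1/\pi^2$, so the VA underestimates $\eta$ there by about 18%. The reason is that the ansatz imposes a linear displacement field, whereas the fundamental mode of a long droplet is sinusoidal.

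Second, the interpolation for $W$ in Ref. [4] contains a term $g/2$. This is incompatible with the exact scaling, by which $W/\sqrt g$ depends only on $\mathcal N$. The correct expansion is $W=\frac94Ng^2+\frac52\sqrt g\,[1+O(1/\mathcal N)]$.

## 6. Conclusion

We have obtained the dilation modulus, the relaxed modulus and the stress–strain curve of one-dimensional QDs in closed form. We have proved the modulus–frequency law (16) across the whole crossover, with an optimal upper constant. Measurements of $N$, $W$ and $\Omega$ therefore confine $B$ to a known interval even when $g$ is unknown. When $g$ is known, Eqs. (11), (14) and (18) refine the relation.

These statements concern the GPE (1). The frequency is bounded rather than found in closed form, and we do not claim that the lower constant $9/125$ is optimal. It would be interesting to know whether the rod bound survives dipolar interactions or corrections beyond the LHY term.

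## Appendix A. Properties of the moments

Since $V$ increases with $a$, so does $I_2$, and $I_2\ge2/3$. Put $\varepsilon=\tanh^2(a/2)$ and $v=V(0)=(1+\varepsilon)/2$. The substitution $z=\tanh(y/2)$ gives
$$J_j\equiv\frac{I_j}{v^j}=4\int_0^1\frac{(1-z^2)^{j-1}}{(1-\varepsilon z^2)^j}\,dz=\sum_{n\ge0}J_{j,n}\varepsilon^n,$$
with
$$J_{1,n}=\frac4{2n+1},\qquad\frac{J_{j+1,n}}{J_{j,n}}=\frac{2n+2j}{2n+2j+1}.$$
Each $J_j$ is increasing in $\varepsilon$. It is also log-convex, being an integral of log-convex functions.

The coefficient ratio increases with $n$, so $J_{j+1}/J_j$ and $I_{j+1}/I_j$ increase with $\varepsilon$. In particular, $A$ decreases and $I_3/I_2\ge\frac25(1+\varepsilon)$, so
$$A\le\tfrac65(1-\varepsilon/9). \tag{A1}$$

Write $J_2=\frac83F$ and $J_4=\frac{64}{35}G$, so that $w=\frac{35}9F^2/G$. The coefficients $\alpha_n$ of $F$ and $\beta_n$ of $G$ satisfy
$$\alpha_n=\frac{3(n+1)}{(2n+1)(2n+3)},\qquad\alpha_n\le\beta_n<\tfrac{35}{24}\alpha_n,\qquad\beta_0=1,\quad\beta_1=\tfrac49 .$$
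Hence $G'/G\le\frac{35}{24}F'/F<2F'/F$, and $w$ increases.

Let $e_n$ be the coefficients of $(1-\varepsilon/3)F$. Then $e_0=1$ and $e_1=1/15$. For $n\ge2$ we have $\alpha_{n-1}/\alpha_n\le14/9$, so $e_n\ge\frac{13}{27}\alpha_n$.

For $n\ge1$, the $n$th coefficient of $(1-\varepsilon/3)F^2$ is therefore at least $\alpha_n+e_n$. This exceeds $\beta_n$, because $\frac7{15}>\frac49$ and $\frac{40}{27}>\frac{35}{24}$. Thus
$$w\ge\frac{35}{9(1-\varepsilon/3)}. \tag{A2}$$

## Appendix B. Minimality of the ground state

We use the standard completion-of-squares argument. Let
$$U_k(\rho)=\tfrac12k^2\rho^2-\tfrac23\rho^3+\tfrac g2\rho^4 .$$
The state (2) with parameter $k$ has norm $N_k$ and obeys $\phi'^2=2U_k(\phi)$. Its peak value $\rho_k=2(1-s)/(3g)$ ranges over $(0,2/(3g))$.

Suppose that $\psi$ has norm $N$ and $\max|\psi|=\rho_k$. Since $U_k\ge0$ on $[0,\rho_k]$,
$$E[\psi]+\tfrac12k^2N\ge2\int_0^{\rho_k}\sqrt{2U_k}\,d\rho=E_0(N_k)+\tfrac12k^2N_k\ge E_0(N)+\tfrac12k^2N .$$
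The last step uses the concavity of $E_0(N)$, which holds because $dE_0/dN=\mu$ decreases with $N$.

If $\max|\psi|\ge2/(3g)$, take $k^2=4/(9g)$, for which $U_k\ge0$ everywhere. The first inequality then holds with upper limit $2/(3g)$, and the rest of the chain holds in the limit $a\to\infty$. In both cases $E[\psi]\ge E_0(N)$.

## Appendix C. Reduction of the BdG problem

The BdG equations are $L_+\zeta=\lambda\chi$ and $L_-\chi=\lambda\zeta$, where
$$L_-=H-3V+2\tau^2V^2,\qquad L_+=H-6V+6\tau^2V^2 .$$
We use the conjugation introduced for pure powers in Ref. [10] and extended by Martel [15] and Rialland [16]. For the present nonlinearity, one of the two transformed operators has no potential. We verify this directly.

Let $\omega=-V'/V$, so that $S=\partial+\omega$ and $S^*=-\partial+\omega$. By (4),
$$\omega^2=1-2V+\tau^2V^2,\qquad\omega'=V-\tau^2V^2 .$$
Hence $S^*S=L_-$ and $SS^*=M$. Also $L_+=L_-+P$, with $P=V-4\omega'$.

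The difference $SL_+S^*-S^*HS$ is the sum of
$$M^2-L_-^2=-\partial(4\omega')\partial-2\omega'''+4\omega^2\omega'$$
and
$$SPS^*-S^*VS=-\partial(P-V)\partial+[(P+V)\omega]'+(P-V)\omega^2 .$$
These cancel, because $P-V=-4\omega'$ and $(P+V)\omega=2\omega''$. Therefore
$$S^2L_+L_-=MHS^2,\qquad L_-L_+(S^*)^2=(S^*)^2HM .$$

The kernel of $S^2$ is spanned by $V$ and $yV$, both of which are annihilated by $L_+L_-$. The operator $S^*$ has no kernel in $L^2$. All eigenfunctions involved are smooth, with square-integrable derivatives. So the nonzero BdG eigenvalues $\lambda^2$ are exactly the eigenvalues of the self-adjoint operator $H^{1/2}MH^{1/2}$, and the correspondence preserves parity.

This operator is positive, since $M\ge1-V(0)>0$. It is a relatively compact perturbation of $H^2$, so its essential spectrum is $[1,\infty)$. The bottom of its spectrum is the infimum of either quotient in (10).

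That infimum is below 1. Indeed,
$$\langle f,(M-H^{-1})f\rangle\le2\|f'\|^2-\int Vf^2dy,$$
which is negative for $f=e^{-\delta|y|}$ with small $\delta>0$. The infimum is therefore an eigenvalue.

Finally, $H^{-1}$ has a strictly positive kernel, so every real minimizer $f$ has a fixed sign. The minimizer is thus unique up to a factor, and hence even.

## Appendix D. Proof of the rod bound (17)

Let $a_0=\ln(4+\sqrt{15})=2.0634\ldots$, which corresponds to $\varepsilon=3/5$. We treat three ranges of $a$.

**Range $0<a\le a_0$.** By (A1) and (A2),
$$\lambda_R\le0.885\,(1-\varepsilon/18)(1-\varepsilon/3)<\nu(\varepsilon)\equiv0.886-\varepsilon/3$$
for $0\le\varepsilon\le3/5$. By (14), it suffices to show that
$$K_{2,3}(\nu(\varepsilon))=v\Big(\frac{3J_2}{16}\Big)^{1/2}\Big(0.114+\frac\varepsilon3\Big)^{-3/4}+v\Big(\frac{5J_3}{36}\Big)^{1/3}\Big(1.886-\frac\varepsilon3\Big)^{-5/6}$$
is at most 2.

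The first term is log-convex. This is because $J_2$ is log-convex, and so is $(1+\varepsilon)(0.342+\varepsilon)^{-3/4}$, since $\frac34(1+\varepsilon)^2>(0.342+\varepsilon)^2$ on this interval. The second term is a product of positive, increasing, convex functions.

The sum is therefore convex, and only the endpoints need checking. At $\varepsilon=0$, where $I_2=2/3$ and $I_3=4/15$, it equals $1.9985$. At $\varepsilon=3/5$ it equals $1.9945$. Both values are below 2.

**Range $a_0\le a\le3.5$.** Both $\lambda$ and $\lambda_R$ decrease with $a$. On an interval $[a',a'']$ it is therefore enough to find $\nu>\lambda_R(a')$ with $K_{4,4}(\nu)\le2$ at $a''$. Equation (5) gives the following values.

| $a$ | $I_2$ | $I_3$ | $I_4$ | $\lambda_R$ | $\nu$ | $K_{4,4}(\nu)$ |
|---|---|---|---|---|---|---|
| $a_0$ | 2.4130 | 1.5877 | 1.1066 | 0.6302 | – | – |
| 2.4 | 2.9760 | 2.0920 | 1.5529 | 0.5775 | 0.631 | 1.981 |
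| 2.8 | 3.6958 | 2.7635 | 2.1739 | 0.5206 | 0.578 | 1.980 |
| 3.2 | 4.4508 | 3.4886 | 2.8662 | 0.4706 | 0.521 | 1.969 |
| 3.5 | 5.0311 | 4.0550 | 3.4167 | – | 0.471 | 1.948 |

Each $\nu$ exceeds the value of $\lambda_R$ in the preceding row, and each $K_{4,4}$ is below 2. This covers the whole range.

**Range $a\ge3.5$.** Here $I_2>5$. The quantity
$$\sigma=s^2I_2=\int(\cosh a+\cosh y)^{-2}dy$$
decreases with $a$, so $\sigma<0.0184$. Equation (5) gives
$$I_2-I_3=\frac{2-3\sigma}{2\tau^2},\qquad I_2-I_4=\frac{5(I_2-I_3)-3\sigma}{3\tau^2}.$$
Using $I_2\ge2/3$ and $\tau<1$, we obtain
$$1-\tfrac32\sigma\le I_2-I_3\le1,\qquad I_2-I_4\ge\tfrac53-\tfrac72\sigma>\tfrac85 .$$

With $z=1/I_2$, it follows that
$$\frac{\pi^2}{\lambda_R^2}=\frac{w^2}A\ge\frac{I_2^2}{(1-\frac85z)^2(1+\frac13z)}=I_2^2\sum_{n\ge0}c_nz^n,$$
where $c_0=1$ and $c_n=(n+1)(8/5)^n-c_{n-1}/3$. All $c_n$ are positive by induction. Keeping the first four terms,
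$$\frac{\pi^2}{\lambda_R^2}\ge I_2^2+2.866\,I_2+6.72+\frac{14.1}{I_2}>I_2^2+23.8 .$$
On the other hand, (12) gives $\pi^2/\lambda^2\le I_2^2+16\pi^2/7<I_2^2+22.6$. Hence $\lambda>\lambda_R$, which completes the proof.
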